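\documentclass[]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\LL}{\mathrm{L}}
\newcommand{\Dc}{\mathcal{D}_c}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\res}{\upharpoonright}
\DeclareMathOperator{\ran}{ran}
\setlist[enumerate]{label={\upshape\arabic*)},itemsep=0.3em}

\begin{document}

\title[Embeddings and definability of the real degrees]{Embeddings and definability of the real degrees\\ in the side-by-side Sacks model}
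\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Notaro proved that the constructibility real degrees of the side-by-side Sacks model have no non-trivial automorphism. We show that they have no non-trivial self-embedding, that they are biinterpretable without parameters with second-order arithmetic, and that they remain rigid in every outer model. The first result comes from a dichotomy that covers all intervals of degrees. We also prove in $\mathsf{ZF}$ that the real line does not embed into the constructibility real degrees, which answers a question of Notaro.
\end{abstract}

\subjclass[2020]{Primary 03E35, Secondary 03E45, 03D30}
\keywords{constructibility degrees, side-by-side Sacks model, rigidity, self-embeddings, biinterpretability}
\maketitle

\section{Introduction}

Sacks \cite{Sacks} showed that forcing with perfect trees over $\LL$ adds a real of minimal constructibility degree. After forcing with a product of $n$ copies of his poset, the constructibility real degrees $(\Dc,\le_c)$ form a Boolean algebra with $n$ atoms, so every permutation of the generic reals induces an automorphism.

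Infinite products with countable support, studied by Baumgartner \cite{Baum}, give the \emph{side-by-side Sacks model}. Throughout the paper $\kappa$ is an infinite cardinal of $\LL$, and $G$ is generic over $\LL$ for the countable-support product of $\kappa$ Sacks forcings. By work of Kanovei \cite{Kan}, a real degree of $\LL[G]$ is determined by the generic reals below it. Notaro \cite{Not} identified the sets of generic reals that arise in this way. He deduced that $\Dc$ is rigid in $\LL[G]$, although only its least and greatest elements can be definable \cite[Theorems 2 and 3]{Not}.

We strengthen this rigidity theorem in several directions. The first removes surjectivity. A map $f$ between posets is an \emph{order-embedding} if $x\le y\Leftrightarrow f(x)\le f(y)$, and it is \emph{strictly increasing} if $x<y\Rightarrow f(x)<f(y)$. The \emph{cone} above $\mathbf a$ is $\{\mathbf x\in\Dc\mid\mathbf a\le_c\mathbf x\}$.

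\begin{theorem}\label{thm:emb}
In $\LL[G]$, the identity is the only order-embedding of $\Dc$ into itself. Moreover:
\begin{enumerate}
\item If the cone above $\mathbf a$ is infinite and $f$ is an order-embedding of it into $\Dc$, then $f(\mathbf x)\vee\mathbf a=\mathbf x$ for every $\mathbf x$ in the cone.
\item The identity is the only strictly increasing map from $\Dc$ to itself if and only if $\kappa=\omega$.
\end{enumerate}
\end{theorem}

Thus an infinite cone has no non-trivial self-embedding, and it embeds into another cone only if it is included in it. Behind Theorem~\ref{thm:emb} is an exact local result.

\begin{theorem}\label{thm:int}
In $\LL[G]$, the following are equivalent for all $\mathbf a<_c\mathbf b$:
\begin{enumerate}
\item The interval $[\mathbf a,\mathbf b]$ is uncountable.
\item The interval $[\mathbf a,\mathbf b]$ is ill-founded.
\item Every strictly increasing $f:[\mathbf a,\mathbf b]\to\Dc$ satisfies $\mathbf b\le_c f(\mathbf b)$.
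\item Every order-embedding $f:[\mathbf a,\mathbf b]\to\Dc$ satisfies $\mathbf b\le_c f(\mathbf b)$.
\end{enumerate}
\end{theorem}

In particular, an uncountable principal ideal $[\mathbf 0,\mathbf b]$ embeds into $[\mathbf 0,\mathbf c]$ exactly when $\mathbf b\le_c\mathbf c$. Countably infinite principal ideals also exist, and their automorphism groups include $\mathrm{Sym}(\omega)$ and all finite groups (Proposition~\ref{prop:graphs}).

Next, we prove for $\Dc$ the statement that Slaman and Woodin formulated for the Turing degrees as the biinterpretability conjecture \cite[\S 7.5]{SW2}. We write $[r]_c$ for the degree of a real $r$.

\begin{theorem}\label{thm:bi}
In $\LL[G]$, $(\Dc,\le_c)$ is biinterpretable without parameters with second-order arithmetic. More generally, there are parameter-free formulas which, in the cone above $\mathbf a$, whenever this cone is infinite, interpret the standard model of second-order arithmetic and define the relation
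\[
\text{``$\bar u$ codes a real $r$ such that $[r]_c\vee\mathbf a=\mathbf x$''}.
\]
\end{theorem}

It follows that rigidity does not depend on $\LL[G]$ being the whole universe.

\begin{theorem}\label{thm:outer}
Let $W\supseteq\LL[G]$ be a transitive model of $\mathsf{ZF}$ with the same ordinals. In $W$, the identity is the only isomorphism from $\Dc^{\LL[G]}$ onto a downward closed subset of $\Dc^W$. In particular, $\Dc^{\LL[G]}$ is rigid in $W$ and is fixed pointwise by every automorphism of $\Dc^W$ in $W$.
\end{theorem}

The plan of coding countable relations by finitely many degrees is that of Slaman and Woodin \cite{SW1}. Abraham and Shore \cite{AS} coded reals into intervals of constructibility degrees by means of Cohen reals, and Shore \cite{Shore} used their method to obtain rigidity and biinterpretability for the hyperdegrees. As $\LL[G]$ contains no Cohen real over $\LL$, we need a different coding.

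Section~\ref{sec:pre} fixes notation and states what we use from \cite{Not}. Section~\ref{sec:int} treats intervals and proves Theorem~\ref{thm:int}, and Section~\ref{sec:main} proves the other three theorems. Section~\ref{sec:last} concerns arbitrary universes. Notaro showed that $(\mathcal P(\omega),\subseteq)$ is never isomorphic to an ideal of $\Dc$, and asked whether it can consistently embed into $\Dc$ as a lattice, as a join-semilattice, or as a poset \cite[Theorem 4 and Question 1]{Not}. A theorem of Groszek and Slaman \cite{GS} allows us to answer all three questions negatively.

\begin{theorem}[$\mathsf{ZF}$]\label{thm:line}
There is no strictly increasing map from $(\mathbb R,\le)$ to $(\Dc,\le_c)$, and hence none from $(\mathcal P(\omega),\subseteq)$.
\end{theorem}

\section{Preliminaries}\label{sec:pre}

A \emph{real} is a subset of $\omega$, identified with its characteristic function; $\mathbb R$ is the ordered real line. We write $x\le_c y$ for $x\in\LL(y)$, and $\Dc$ is the associated quotient of $\mathcal P(\omega)$. On reals, $\le_c$ is $\Sigma^1_2$ and absolute between inner models. A set is \emph{constructibly countable} if it belongs to $\LL$ and is countable there. Until the proof of Theorem~\ref{thm:outer} we argue in $\LL[G]$, unless we say otherwise.

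\subsection{Products of Sacks forcing}

We use the notation of \cite{GQ,Not}. For a perfect tree $p\subseteq{}^{<\omega}2$, let $p^n=\{p(\sigma)\mid\sigma\in{}^n2\}$ be the set of minimal nodes of $p$ with exactly $n$ proper initial segments that split in $p$. The tree $p\ast\sigma$ consists of the nodes of $p$ comparable with $p(\sigma)$.

Let $\bS^\kappa$ be the countable-support product, computed in $\LL$. For $p\in\bS^\kappa$, a finite $F\subseteq\kappa$ and $\sigma\in{}^F({}^n2)$, we obtain $p\ast\sigma$ by replacing $p(\alpha)$ with $p(\alpha)\ast\sigma(\alpha)$ for $\alpha\in F$. In $\bS^\omega$, $q\le_n p$ means that $q\le p$ and $q(i)^n=p(i)^n$ for all $i<n$. If $p_{n+1}\le_n p_n$ for all $n$, the coordinatewise intersection of the $p_n$ is a condition, their \emph{fusion}.

The usual fusion argument \cite{Baum,GQ} gives the following in $\LL$. If the sets $\cE_n$ are open and dense below $p$, there are $q\le p$ and sets $F_n\subseteq\kappa$ with $|F_n|\le n$ such that
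\begin{equation}\label{eq:fusion}
q\ast\sigma\in\cE_n\quad\text{for all $n$ and all }\sigma\in{}^{F_n}({}^n2).
\end{equation}
When $\kappa=\omega$ we can take $F_n=n$. The forcing is proper, so every countable subset of $\LL$ in $\LL[G]$ is included in a constructibly countable set.

Let $g=\langle s_\alpha\mid\alpha\in\kappa\rangle$ be the sequence of generic reals. We also regard $g$ as a function from $\kappa\times\omega$ to $2$. The next lemma combines continuous reading of names with the Sacks property.

\begin{lemma}\label{lem:read}
For every $h:\omega\to\omega$ there is a constructible sequence $(W_n)_{n\in\omega}$ such that $W_n$ is a set of at most $2^{n^2}$ pairs $(\tau,k)$, with $\tau$ a finite partial function from $\kappa\times\omega$ to $2$, and
\[
h(n)=k\iff\exists\tau\subseteq g\ \big((\tau,k)\in W_n\big).
\]
\end{lemma}
\begin{proof}
By density, some $q\in G$ satisfies \eqref{eq:fusion}, where $\cE_n$ is the set of conditions deciding $\dot h(n)$. For each $\sigma\in{}^{F_n}({}^n2)$ put into $W_n$ the pair $(\tau,k)$, where $\tau$ lists the nodes $q(\alpha)(\sigma(\alpha))$ for $\alpha\in F_n$, and $q\ast\sigma\Vdash\dot h(n)=k$.
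\end{proof}

\subsection{The representation of the real degrees}

For a countable $y\subseteq\LL$, let $\Omega(y)\coloneqq\{\alpha\in\kappa\mid s_\alpha\le_c y\}$. Put
\[
\cR\coloneqq\{x\in[\kappa]^{\le\omega}\mid\Omega(x)\subseteq x\},
\qquad M_x\coloneqq\LL[g\res(x\times\omega)]\quad(x\in\cR).
\]

\begin{theorem}[{\cite[Theorem 5, Propositions 7 and 11, Corollary 10]{Not}}]\label{thm:rep}
The map $\Omega$ induces an isomorphism from $(\Dc,\le_c)$ onto $(\cR,\subseteq)$ that sends joins to unions. For every real $r$ we have $\LL[r]=M_{\Omega(r)}$, and $\alpha\notin\Omega(r)$ if and only if $r\in\LL[G\res(\kappa\setminus\{\alpha\})]$.
\end{theorem}

We pass freely between $\Dc$ and $\cR$, and $[a,b]$ denotes an interval of $\cR$ when $a,b\in\cR$. By properness, a countable $y\subseteq\LL$ is countable in $\LL[y]$ and equiconstructible with a real. So $\Omega(y)\in\cR$, and for $x\in\cR$ we have $y\in M_x$ if and only if $\Omega(y)\subseteq x$. Consequently,
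\begin{equation}\label{eq:closure}
x\in\cR\ \text{ and }\ y\in[\kappa]^{\le\omega}\cap M_x\quad\Longrightarrow\quad x\cup y\in\cR.
\end{equation}
Every constructibly countable $D\subseteq\kappa$ belongs to $\cR$. If $D$ is infinite, then $M_D=\LL[G\res D]$ is an $\bS^\omega$-generic extension of $\LL$, and its degrees are represented by $[\emptyset,D]$. We may therefore assume $\kappa=\omega$ when studying a single interval.

\section{Intervals of real degrees in the side-by-side Sacks model}\label{sec:int}

We start by showing that a copy of $\mathcal P(\omega)\cap\LL[r]$ cannot avoid constructing $r$. For maps induced by a permutation of $\kappa$, this is the idea of Notaro's proof of rigidity \cite[Lemma 13]{Not}. Here the map is only assumed to be strictly increasing, and it need not belong to $\LL[r]$.

\begin{lemma}\label{lem:chain}
Let $r$ be a real and let $F:\mathcal P(\omega)\cap\LL[r]\to[\kappa]^{\le\omega}$ be strictly increasing with respect to inclusion. Then $r\le_c F(t)$ for some $t$.
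\end{lemma}
\begin{proof}
Take a constructible injective sequence $(\delta_i)_{i\in\omega}$ whose range includes $F(\omega)$, and a recursive enumeration $(q_i)_{i\in\omega}$ of $\mathbb Q$. For $\xi\in[0,1]\cap\LL[r]$ let
\[
t_\xi\coloneqq\{i\mid q_i<\xi\},\qquad
\varphi(\xi)\coloneqq\sum_{\delta_i\in F(t_\xi)}2^{-i}.
\]
The function $\varphi$ is strictly increasing and $\varphi(\xi)\le_c F(t_\xi)$. It suffices to find $\xi$ with $r\le_c\varphi(\xi)$.

Put $w_n=2^{n^2}$, $N_n=2^{n+2}w_n^2$ and $T_n=\prod_{i<n}(2\times N_i)$. In $\LL$, choose non-degenerate closed rational intervals $I_u$, for $u\in\bigcup_nT_n$, such that $I_\emptyset=[0,1]$ and the immediate successors of $u$ receive pairwise disjoint subintervals of $I_u$.

An \emph{$n$-guess} is a family $J=(J_u)_{u\in T_{n+1}}$ of pairwise disjoint nonempty closed rational intervals. It is \emph{correct} if each $J_u$ contains $\varphi(\min I_u)$ and $\varphi(\max I_u)$. Correct $n$-guesses exist because $\varphi$ is strictly increasing. Guesses are coded by integers, so Lemma~\ref{lem:read} gives a constructible sequence $(H_n)_{n\in\omega}$ in which $H_n$ is a set of at most $w_n$ many $n$-guesses, at least one of them correct. For $u\in T_{n+1}$ let $U_u\coloneqq\bigcup_{J\in H_n}J_u$.

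\begin{claim}
There is a constructible family $(u_\sigma)_{\sigma\in{}^{<\omega}2}$, with $u_\sigma\in T_{|\sigma|}$ and $u_\sigma\subset u_{\sigma^\frown i}$, such that for each $n$ the sets $U_{u_\sigma}$, $\sigma\in{}^{n+1}2$, are pairwise disjoint.
\end{claim}
\begin{proof}
Work in $\LL$ and suppose that $u_\sigma$ is defined for $\sigma\in{}^n2$. The candidates for $u_{\sigma^\frown i}$ are the $N_n$ sequences $u_\sigma{}^\frown(i,k)$, so there are $2^{n+1}N_n$ candidates in all. Say that distinct candidates $u,v$ \emph{conflict} if $U_u\cap U_v\ne\emptyset$. In that case, possibly after exchanging $u$ and $v$, there are $J,J'\in H_n$ with $\min J_u\in J'_v$. Given $u$, $J$ and $J'$, at most one $v$ has this property. Hence at most $2^{n+1}N_nw_n^2$ unordered pairs conflict.

Choose each $u_{\sigma^\frown i}$ among its candidates, uniformly and independently. A given pair is chosen with probability at most $N_n^{-2}$, so a conflict occurs with probability at most $2^{n+1}w_n^2/N_n=1/2$. Some choice therefore has no conflict.
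\end{proof}

Let $\xi=\sup_n\min I_{u_{r\res n}}$. Then $\xi\in\LL[r]$, and $\xi\in I_{u_{r\res n}}$ for all $n$. Since $H_n$ contains a correct guess, $r\res(n+1)$ is the unique $\sigma\in{}^{n+1}2$ with $\varphi(\xi)\in U_{u_\sigma}$. Thus $r\le_c\varphi(\xi)$.
\end{proof}

Every ill-founded interval has room for Lemma~\ref{lem:chain} to be applied. The proof uses the fact that each $M_x$ computes the degrees below $x$ correctly; see \cite{Lub} for other restrictions on $\Dc$ of this nature.

\begin{lemma}\label{lem:free}
If $[a,b]$ is ill-founded, then there are $c\in[a,b]$ and an injection $\nu:\omega\to b\setminus c$ with $\nu\in M_c$.
\end{lemma}
\begin{proof}
Let $\mathcal I$ be the set of $x\in[a,b]$ for which $[a,x]$ is ill-founded. It contains $b$ and has no minimal element. For $x\in\mathcal I$ we have $[a,x]\subseteq M_x$, so we may let $x^-$ be the first $y\in\mathcal I$ with $y\subsetneq x$ in the canonical well-ordering of $M_x=\LL[g\res(x\times\omega)]$.

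For each $x\in\mathcal I$, the restriction of $y\mapsto y^-$ to $\mathcal I\cap[a,x]$ belongs to $M_x$. Indeed,
\[
[a,x]=\{y\in M_x\mid a\subseteq y\subseteq x\text{ and }\forall\alpha\in x\ (s_\alpha\le_c y\Rightarrow\alpha\in y)\}
\]
belongs to $M_x$, well-foundedness is absolute, and $M_x$ computes $M_y$ and its canonical well-ordering uniformly in $y\in[a,x]$.

Let $x_0=b$, $x_{n+1}=x_n^-$ and $\nu(n)=\min(x_n\setminus x_{n+1})$. The tail $(x_m)_{m\ge n}$ lies in $M_{x_n}$. So does the corresponding tail of $\nu$, and hence $\nu$ itself. Therefore $c\coloneqq a\cup\Omega(\nu)$ is a member of $\cR$ included in $\bigcap_nx_n$, and this intersection is disjoint from $\ran(\nu)$.
\end{proof}

To show that uncountable intervals are ill-founded, we shall find constructible subsets without isolated points inside arbitrary uncountable sets. The next two results adapt an idea from Baumgartner's proof of $\clubsuit$ in this model, presented by Hru\v s\'ak in \cite{Hru}.

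A \emph{pattern} is a sequence $e=(e(i))_{i\in\omega}$ of nonempty finite antichains of ${}^{<\omega}2$, all but finitely many equal to $\{\emptyset\}$. There are countably many patterns. Let
\[
\bS_e\coloneqq\{q\in\bS^\omega\mid e(i)\subseteq q(i)\text{ for all }i\},
\]
with the induced order. If $e(i)=q(i)^n$ for $i<n$ and $e(i)=\{\emptyset\}$ otherwise, then the extensions of $q$ in $\bS_e$ are precisely the conditions $q'\le_n q$.

\begin{lemma}\label{lem:patterns}
In $\LL$, let $p\in\bS^\omega$ and, for $k\in\omega$, let $e_k$ be a pattern and $\cE_k$ an open dense subset of $\bS_{e_k}$. There are $\bar p\le p$ and finite sets $\cF_k\subseteq\cE_k$ such that, for each $k$, every $q\le\bar p$ in $\bS_{e_k}$ is compatible in $\bS_{e_k}$ with a member of $\cF_k$.
\end{lemma}
\begin{proof}
By fusion, it is enough to handle a single pair $(e,\cE)$ by a condition $\bar p\le_m p$, for any sufficiently large $m$. Let $m$ be such that $e(i)=\{\emptyset\}$ for $i\ge m$ and all nodes occurring in $e$ have length at most $m$. The nodes of $p(i)^m$ have length at least $m$.

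A \emph{selection} $E$ chooses, for each $i<m$ and $t\in e(i)$, one node of $p(i)^m$ extending $t$. If $q\le p$ contains the selected nodes, let $q_E\in\bS_e$ result from $q$ by keeping, at each coordinate $i<m$, only the nodes comparable with a selected node. As $e(i)$ is an antichain, every branch of $q_E(i)$ through $t\in e(i)$ passes through the node selected for $t$. Hence every extension of $q_E$ in $\bS_e$ contains all the selected nodes.

Given $q\le_m p$ and $E$, pick $q'\le q_E$ in $\cE$. For each $i<m$, add to $q'(i)$ the nodes of $q(i)$ comparable with an unselected member of $p(i)^m$. This yields $q''\le_m q$ with $q''_E=q'$. Treating the finitely many selections in turn, we reach $\bar p\le_m p$ such that $\bar p_E\in\cE$ for every $E$. Let $\cF$ be the set of these conditions $\bar p_E$. Any $q\le\bar p$ in $\bS_e$ contains the nodes of some selection $E$, and then $q_E$ extends both $q$ and $\bar p_E$.
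\end{proof}

\begin{proposition}\label{prop:crowded}
Let $\kappa=\omega$. Every uncountable $Z\subseteq{}^\omega\omega\cap\LL$ has a nonempty constructible subset without isolated points.
\end{proposition}
\begin{proof}
Work in $\LL$, and let $p$ force that $\dot Z$ is such a set. For a pattern $e$ and $q\in\bS_e$ let
\[
A_e(q)\coloneqq\{z\in{}^\omega\omega\mid\exists q'\in\bS_e\ (q'\le q\text{ and }q'\Vdash z\in\dot Z)\}.
\]
For a basic open $U\subseteq{}^\omega\omega$, let $\cE_{e,U}$ consist of the $q\in\bS_e$ such that either $A_e(q)\cap U$ is countable, or $A_e(q')\cap U$ is uncountable for every $q'\le q$ in $\bS_e$. This set is open and dense in $\bS_e$. Apply Lemma~\ref{lem:patterns} to obtain $\bar p\le p$ and finite sets $\cF_{e,U}$. Let $B$ be the union of those sets $A_e(q)\cap U$, with $q\in\cF_{e,U}$, that are countable. Then $B$ is countable.

\begin{claim}
Suppose that $q\le\bar p$ forces $z\in\dot Z$, where $z\notin B$. For every $n$ there are $q'\le_n q$ and $z'\notin B\cup\{z\}$ such that $z'\res n=z\res n$ and $q'\Vdash z'\in\dot Z$.
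\end{claim}
\begin{proof}
Let $U$ be the basic open set given by $z\res n$, and let $e$ be the pattern describing the $\le_n$-extensions of $q$. Take $q^*\in\cF_{e,U}$ and a common extension $q''\in\bS_e$ of $q$ and $q^*$. Then $z\in A_e(q^*)\cap U$. Since $z\notin B$, this set is uncountable. By the definition of $\cE_{e,U}$, so is $A_e(q'')\cap U$, and any of its members outside $B\cup\{z\}$ will do.
\end{proof}

Choose $q_0\le\bar p$ and $z_0\notin B$ with $q_0\Vdash z_0\in\dot Z$, and put $Q_0=\{z_0\}$. Given $q_n$ and the finite set $Q_n$, apply the claim successively to the members of $Q_n$. This gives $q_{n+1}\le_n q_n$ and finitely many points, which we add to $Q_n$ to form $Q_{n+1}$. The set $\bigcup_nQ_n$ has no isolated points, and the fusion of the $q_n$ forces it to be a subset of $\dot Z$. The result follows by density.
\end{proof}

Still assuming $\kappa=\omega$, we now describe the members of $\cR$ by constructible objects. For a sequence $\rho=(\rho_n)_{n\in\omega}$ of clopen subsets of ${}^\omega({}^\omega2)$, write $\rho[h]\coloneqq\{n\mid h\in\rho_n\}$. Clopen sets are coded by integers, so we regard $\rho$ as a point of ${}^\omega\omega$. Call $\rho$ a \emph{rule} if it is constructible and $\rho[h']=\rho[h]$ whenever $h$ and $h'$ differ only at a single coordinate $n\notin\rho[h]$. The fusion in the following proof is a variant of the one in \cite[Proposition 11]{Not}.

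\begin{lemma}\label{lem:rules}
Let $\kappa=\omega$. Every $y\in\cR$ equals $\rho[g]$ for some rule $\rho$. If $Q$ is a constructible set of rules, then $\bigcup_{\rho\in Q}\rho[g]\in\cR$.
\end{lemma}
\begin{proof}
If $n\notin\bigcup_{\rho\in Q}\rho[g]$, this union is unchanged when $s_n$ is replaced by the zero sequence. It therefore lies in $\LL[G\res(\omega\setminus\{n\})]$ and does not construct $s_n$. This proves the second assertion.

For the first, let $p\in G$ force $\dot y\in\dot{\cR}$, where $\dot y$ names $y$. Let $\cE_n$ be the set of conditions that either force $n\in\dot y$, or force both $n\notin\dot y$ and $\dot y=\dot y'$ for some $\bS^\omega\res(\omega\setminus\{n\})$-name $\dot y'$. By Theorem~\ref{thm:rep}, $\cE_n$ is open and dense below $p$. So some $q\in G$ satisfies \eqref{eq:fusion} with $F_n=n$.

In $\LL$, fix continuous retractions of ${}^\omega2$ onto the sets of branches $[q(i)]$, and let $\pi$ be their product. Let $\sigma_n(h)$ be the unique $\sigma\in{}^n({}^n2)$ with $q(i)(\sigma(i))\subset\pi(h)(i)$ for all $i<n$. Put
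\[
\rho_n\coloneqq\{h\mid q\ast\sigma_n(h)\Vdash n\in\dot y\}.
\]
Then $\rho$ is constructible and $\rho[g]=y$. Suppose that $h,h'$ differ only at $n\notin\rho[h]$, and let $\dot y'$ be the name associated with $q\ast\sigma_n(h)\in\cE_n$. For $m\le n$ we have $\sigma_m(h)=\sigma_m(h')$. For $m>n$, the conditions $q\ast\sigma_m(h)$ and $q\ast\sigma_m(h')$ extend $q\ast\sigma_n(h)$, so both decide $m\in\dot y'$. They agree outside coordinate $n$, so they decide it in the same way. Hence $\rho[h]=\rho[h']$.
\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:int}}]
Let $a\subsetneq b$ be the members of $\cR$ that represent $\mathbf a$ and $\mathbf b$.

$1)\Rightarrow2)$: We may assume $\kappa=\omega$. Choose one rule for each $y\in[a,b]$, and let $Z$ be the set of chosen rules. For every constructible nonempty $Q\subseteq Z$, Lemma~\ref{lem:rules} gives
\[
y_Q\coloneqq\bigcup_{\rho\in Q}\rho[g]\in[a,b].
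\]
By Proposition~\ref{prop:crowded}, there is such a $Q$ without isolated points. As $\rho\mapsto\rho[g]$ is injective on $Z$, there are $\rho,\rho'\in Q$ and $n\in\rho[g]\setminus\rho'[g]$. The set $Q'=\{\rho''\in Q\mid\rho''_n=\rho'_n\}$ is again constructible, nonempty and without isolated points, and $n\in y_Q\setminus y_{Q'}$. Repeating this step produces an infinite descending sequence in $[a,b]$.

$2)\Rightarrow3)$: Let $f:[a,b]\to\cR$ be strictly increasing, and let $\alpha\in b$. Take $c$ and $\nu$ from Lemma~\ref{lem:free}. After dropping finitely many terms of $\nu$, we have $\alpha\notin\ran(\nu)$. For every real $t\in\LL[s_\alpha]$ the set
\[
x_t\coloneqq c\cup\{\alpha\}\cup\nu[t]
\]
belongs to $[a,b]$, by \eqref{eq:closure}. The map $t\mapsto f(x_t)$ is strictly increasing, so Lemma~\ref{lem:chain} gives $t$ with $s_\alpha\le_c f(x_t)$. Since $f(x_t)\in\cR$, we obtain $\alpha\in f(x_t)\subseteq f(b)$.

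$3)\Rightarrow4)$ is immediate.

$4)\Rightarrow1)$: Choose an infinite constructibly countable $D\subseteq\kappa$ that omits a point of $b$. The constructible subsets of $D$ belong to $\cR$ and include a countable atomless Boolean algebra. Every countable poset embeds into this algebra. So, if $[a,b]$ is countable, some order-embedding $f$ has $f(b)\subseteq D$, and $4)$ fails.
\end{proof}

The countable side of the dichotomy contains much more than finite Boolean algebras.

\begin{proposition}\label{prop:graphs}
Let $\Gamma$ be a constructible graph on $\omega$ in which every vertex has infinitely many neighbours. There is $b\in\cR$ such that $[\emptyset,b]$ is countably infinite and its automorphism group is isomorphic to $\mathrm{Aut}(\Gamma)$.
\end{proposition}
\begin{proof}
List the edges $\{n,m\}$ with $m>n$ as $e_{n,0},e_{n,1},\dots$, in increasing order of $m$. Order all edges lexicographically by their indices. By recursion along this order, let $j(e_{n,i})\in\omega$ be the code of $(n,i,A_n,B_{n,i})$ in a fixed recursive coding of the hereditarily finite sets, where
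\begin{align*}
A_n&\coloneqq\{(j(e_{k,l}),s_{j(e_{k,l})}\res n)\mid k,l<n\},\\
B_{n,i}&\coloneqq\{(j(e),s_{j(e)}\res i)\mid n\in e\text{ and $e$ precedes }e_{n,i}\}.
\end{align*}
Both sets are finite, and $j$ is injective. Let $b=\ran(j)$ and $b_n=\{j(e)\mid n\in e\}$.

The recursion consults $s_\alpha$ only for $\alpha\in b$. It can thus be carried out in $\LL[G\res(\kappa\setminus\{\beta\})]$ for any $\beta\notin b$, and so $b\in\cR$. Given $A_n$ and the finitely many values $j(\{k,n\})$ with $k<n$, the recursion for $(j(e_{n,i}))_{i\in\omega}$ consults $s_\alpha$ only for $\alpha\in b_n$. Hence also $b_n\in\cR$.

Let $y\in[\emptyset,b]$. If $y$ contains points $j(e_{n,i})$ for infinitely many $n$, then the sets $A_n$ read off from $y$ determine every $s_\alpha$ with $\alpha\in b$, so $y=b$. Likewise, if $y$ contains $j(e_{n,i})$ for a fixed $n$ and infinitely many $i$, then the sets $B_{n,i}$ show that $b_n\subseteq y$. Thus $[\emptyset,b]$ consists of $b$ and the finite unions of singletons and sets $b_n$.

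The $b_n$ are the minimal infinite members of this family. Its automorphisms are therefore given by the permutations of $b$ that permute the $b_n$. For $n\ne m$, the set $b_n\cap b_m$ is $\{j(\{n,m\})\}$ if $n$ and $m$ are adjacent, and is empty otherwise. So these permutations correspond exactly to the automorphisms of $\Gamma$.
\end{proof}

The complete graph gives $\mathrm{Sym}(\omega)$. By Frucht's theorem, every finite group is the automorphism group of a finite graph. Adding a disjoint one-way infinite path and passing to the complement gives a graph with the same group to which the proposition applies.

\section{Proofs of Theorems~\ref{thm:emb}, \ref{thm:bi} and \ref{thm:outer}}\label{sec:main}

The cone above $a\in\cR$ is infinite exactly when $\kappa\setminus a$ is infinite. Suppose that $D\supseteq a$ is a constructibly countable subset of $\kappa$ and $D\setminus a$ is infinite. Removing points of $D\setminus a$ one at a time shows that $[a,D]$ is ill-founded. By Theorem~\ref{thm:int},
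\begin{equation}\label{eq:up}
D\subseteq f(D)\quad\text{for every strictly increasing }f:[a,D]\to\cR.
\end{equation}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:emb}}]
The first assertion is the case $\mathbf a=\mathbf 0$ of 1).

1) Let $f$ embed the cone above $a$ into $\cR$. Fix $x$ in the cone and $\alpha\in\kappa\setminus a$. We must show that $\alpha\in x$ if and only if $\alpha\in f(x)$. Choose a constructibly countable $D\subseteq\kappa\setminus\{\alpha\}$ such that $D\setminus a$ is infinite and
\[
\big(x\cup f(a\cup\{\alpha\})\big)\setminus\{\alpha\}\subseteq D.
\]
As $f$ is an embedding, $f(a\cup\{\alpha\})\not\subseteq f(D)$. By \eqref{eq:up}, the only point that can witness this is $\alpha$. So $\alpha\in f(a\cup\{\alpha\})$ and $\alpha\notin f(D)$. If $\alpha\in x$, then $a\cup\{\alpha\}\subseteq x$, and hence $\alpha\in f(x)$. If $\alpha\notin x$, then $x\subseteq D$, and hence $\alpha\notin f(x)$.

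2) Let $\kappa=\omega$ and let $f:\cR\to\cR$ be strictly increasing. For each $n$, \eqref{eq:up} gives $\omega\setminus\{n\}\subseteq f(\omega\setminus\{n\})\subsetneq f(\omega)$. So $f$ fixes $\omega\setminus\{n\}$, and therefore $f(x)\subseteq x$ for all $x$. Since $f(\emptyset)\subsetneq f(\{n\})$, it follows that $f(\{n\})=\{n\}$. Thus also $x\subseteq f(x)$.

Now let $\kappa$ be uncountable. In $\LL$, choose injections $j_\gamma:\gamma\to\omega$ for $\gamma<\omega_1$. For $x\in\cR$, let $\gamma=\gamma(x)$ be the least infinite ordinal that includes $x\cap\omega_1$, and put
\[
f(x)\coloneqq(x\setminus\omega_1)\cup(\omega\cdot\gamma)\cup\{\omega\cdot\gamma+j_\gamma(\xi)\mid\xi\in x\cap\omega_1\}.
\]
Then $x\subseteq f(x)\in M_x$, so $f(x)\in\cR$ by \eqref{eq:closure}. Let $x\subsetneq y$. If $\gamma(x)=\gamma(y)$, then $f(x)\subsetneq f(y)$ because $j_{\gamma(x)}$ is injective. Otherwise $y\cap\omega_1\neq\emptyset$ and
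\[
f(x)\cap\omega_1\subseteq\omega\cdot\gamma(y)\subsetneq f(y)\cap\omega_1.
\]
So $f$ is strictly increasing, and $f(\emptyset)\ne\emptyset$.
\end{proof}

We turn to definability. Fix $a\in\cR$ such that $K\coloneqq\kappa\setminus a$ is infinite, and let $M\coloneqq M_a$. For a countable $y\subseteq\LL$ put $\partial y\coloneqq\Omega(y)\setminus a$. Since $M[y]=M_{a\cup\partial y}$, we have
\[
y'\in M[y]\iff\partial y'\subseteq\partial y.
\]
In particular, finite changes to $y$ do not affect $\partial y$. The map $x\mapsto x\setminus a$ is an isomorphism from the cone above $a$ onto
\[
\cC\coloneqq\{y\in[K]^{\le\omega}\mid\partial y\subseteq y\},
\]
ordered by inclusion. We identify $K$ with the set of atoms of $\cC$, so that membership is definable in $\cC$. The operator $\partial$ is definable as well, because for $y\in\cC$ and $\alpha\in K$,
\begin{equation}\label{eq:partial}
\alpha\in\partial y\iff y\setminus\{\alpha\}\notin\cC.
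\end{equation}
The right-hand side says that no element has below it exactly the atoms below $y$ other than $\alpha$.

A family of relations on $K$ is \emph{uniformly definable} if one formula, independent of $\kappa$, $G$ and $a$, defines each of its members in $\cC$ from suitable parameters. A countable relation $R\subseteq K^n$, or a countable graph $R\subseteq[K]^2$, is \emph{small} if some infinite $C\subseteq K$ with $C\in M$ is disjoint from both $\partial R$ and the field of $R$.

Our coding rests on the familiar fact that a real can be recovered from any infinite set of its initial segments.

\begin{lemma}\label{lem:small}
The small graphs are uniformly definable.
\end{lemma}
\begin{proof}
For $u,v\in\cC$ let
\[
\Gamma(u,v)\coloneqq\big\{e\in[K]^2\mid\exists y\in\cC\ \big(y\subseteq(u\cap v)\cup e\text{ and }\partial y=e\big)\big\}.
\]
These graphs are uniformly definable, by \eqref{eq:partial}, and $\Gamma(\emptyset,\emptyset)$ is empty. Let $\Gamma$ be a nonempty small graph, with witness $C$. In $M$, choose a countably infinite $v\subseteq C$ with $C\setminus v$ infinite, and a bijection $j:{}^{<\omega}2\times{}^{<\omega}2\to v$. Choose a countably infinite $E\subseteq K\setminus v$ in $M$ that includes $\partial\Gamma$ and the field of $\Gamma$.

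By \eqref{eq:closure}, there is a real $w$ with $\Omega(w)=a\cup E$. The model $\LL[w]$ includes $M$ and contains $\Gamma$ and $\langle s_\alpha\mid\alpha\in E\rangle$. Inside it, enumerate $\Gamma$ as $(e_n)_{n\in\omega}$, possibly with repetitions, and put $z_n=s_\alpha\oplus s_\beta$, where $e_n=\{\alpha,\beta\}$ and $\alpha<\beta$. Define
\[
T_n\coloneqq\{j(w\res n,z_n\res m)\mid m\in\omega\},\qquad
T\coloneqq\bigcup_nT_n,\qquad u\coloneqq E\cup T.
\]
Since $u\in\LL[w]$, we have $\partial u\subseteq E$, and so $u\in\cC$. Also $v\in\cC$ and $u\cap v=T$. We check that $\Gamma=\Gamma(u,v)$.

As $M[T_n]=M[z_n]$, we have $\partial T_n=e_n$. Thus $T_n\cup e_n$ witnesses $e_n\in\Gamma(u,v)$. Conversely, let $y$ witness $e\in\Gamma(u,v)$, and put $y'=y\cap T$. Then $\partial y'=e$, so $y'$ is infinite. If $y'$ met infinitely many $T_n$, we would have $w\in M[y']$, and hence $E\subseteq e$, which is absurd. So $y'\cap T_n$ is infinite for some $n$. Then $z_n\in M[y']$, which gives $e_n\subseteq e$, that is, $e=e_n$.
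\end{proof}

When $\kappa=\omega$, a countable relation may construct the whole generic sequence, leaving no room for this coding. We deal with this by splitting a name for the relation into small pieces.

\begin{proposition}\label{prop:coding}
For every $n\ge1$, the countable $n$-ary relations on $K$ are uniformly definable, by a formula all of whose instances define countable relations.
\end{proposition}
\begin{proof}
First let $R\subseteq K^n$ be small, with witness $C$. In $M$, choose a countably infinite $d\subseteq C$ with $C\setminus d$ infinite, and an injection $j$ from a constructibly countable superset of $R$ into $d$. For $i<n$, the graph
\[
\Gamma_i\coloneqq\{\{j(\bar\alpha),\alpha_i\}\mid\bar\alpha\in R\}
\]
belongs to $M[R]$, so $C\setminus d$ witnesses that it is small. Since $d\in\cC$ is disjoint from the field of $R$, the equivalence
\[
\bar\alpha\in R\iff\exists\gamma\in d\ \bigwedge_{i<n}\{\gamma,\alpha_i\}\in\Gamma_i
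\]
holds. By Lemma~\ref{lem:small}, the small relations of each arity are uniformly definable.

Now let $R\subseteq K^n$ be any countable relation. In $M$, partition $K$ into infinite sets $K_0,\dots,K_{n+1}$. Then $R$ is the union of its intersections with the $(n+2)^n$ products of $n$ of these sets, and it suffices to treat each intersection separately. After renumbering, we may assume that $R\subseteq(K\setminus(K_0\cup K_1))^n$.

Apply Lemma~\ref{lem:read} to the characteristic function of $R$ on a constructibly countable superset. We get a constructibly countable set $X$ of pairs $(\bar\alpha,\tau)$, with $\tau$ a finite partial function from $\kappa\times\omega$ to $2$, such that $\bar\alpha\in R$ if and only if $(\bar\alpha,\tau)\in X$ for some $\tau\subseteq g$. Let $X'$ consist of the pairs in $X$ with $\bar\alpha\in(K\setminus(K_0\cup K_1))^n$ and $\tau\res(a\times\omega)\subseteq g$. Then $X'\in M$. Let $\Sigma$ be the set of second components of pairs in $X'$, choose an injection $\iota:\Sigma\to K_0$ in $M$, and put
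\begin{align*}
Q&\coloneqq\{(\bar\alpha,\iota(\tau))\mid(\bar\alpha,\tau)\in X'\},\\
S_i&\coloneqq\{\iota(\tau)\mid\tau\in\Sigma\text{ and }\tau\res(K_i\times\omega)\subseteq g\}\qquad(i\le n+1).
\end{align*}
The relation $Q$ belongs to $M$ and its field misses $K_1$, so it is small. The set $E_i$ of coordinates in $K_i$ mentioned in $\Sigma$ is countable and lies in $M$, and $S_i\in M_{a\cup E_i}$. Thus $\partial S_i\subseteq K_i$, while $S_i\subseteq K_0$. The partition has at least three pieces, so $S_i$ is small too. Finally,
\[
\bar\alpha\in R\iff\exists\gamma\ \Big((\bar\alpha,\gamma)\in Q\wedge\bigwedge_{i\le n+1}\gamma\in S_i\Big).
\]

To ensure that all instances define countable relations, require the arguments to be atoms below one more parameter. This loses nothing, as every countable subset of $K$ is included in a member of $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:bi}}]
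By Proposition~\ref{prop:coding}, parameter-free formulas over $\cC$ can quantify over countable relations on $K$. In particular, they can express that a countable relation is a linear order of type $\omega$.

A \emph{code} is a tuple $\bar u$ of parameters that defines an order $\prec$ of type $\omega$ on a subset of $K$, together with a subset $X$ of its field. Its \emph{value} is the real $\nu^{-1}[X]$, where $\nu$ is the increasing enumeration of the field of $\prec$. Every real is the value of a code. The isomorphism between two such orders is a countable relation. So are addition and multiplication on each of them, and these are characterized by their recursion equations. Quantifiers over reals become quantifiers over subsets of the field. Hence every relation between reals that is definable without parameters in second-order arithmetic, including equality and $\le_c$, induces a parameter-free definable relation between codes. This is the required interpretation.

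It remains to recover $\partial r$ from a code for $r$.

\begin{claim}
Let $r$ be a real and let $e\subseteq K$ be finite. Then $\partial r\subseteq e$ if and only if there is an injection $\nu:\omega\to K$ such that $e\cup\nu[t]\in\cC$ for every real $t\le_c r$.
\end{claim}
\begin{proof}
If $\partial r\subseteq e$, any injection $\nu\in M$ works. Suppose that $\alpha\in\partial r\setminus e$, and let $\nu$ be any injection. Lemma~\ref{lem:chain}, applied to $t\mapsto\nu[t]$, gives $t\le_c r$ with $r\le_c\nu[t]$. After removing at most one point from $t$, we also have $\alpha\notin\nu[t]$. Then $\alpha$ belongs to $\partial(e\cup\nu[t])$ but not to $e\cup\nu[t]$, so this set is not in $\cC$.
\end{proof}

For $|e|\le1$, the condition in the claim is a first-order property of $e$ and a code for $r$. It says that there is an order $\prec$ of type $\omega$ such that, whenever $(\prec,X)$ has value $\le_c r$, some element has below it exactly the atoms in $e\cup X$. Moreover, for $\alpha\in K$,
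\[
\alpha\in\partial r\iff\exists r'\le_c r\ \big(\partial r'\subseteq\{\alpha\}\text{ and }\partial r'\not\subseteq\emptyset\big),
\]
where $r'$ ranges over reals; for the forward direction take $r'=s_\alpha$. So the relation ``$\bar u$ is a code with value $r$, and $y=\partial r$'' is definable without parameters. If $y\in\cC$ represents $\mathbf x$, then $y=\partial r$ means that $[r]_c\vee\mathbf a=\mathbf x$.

In the other direction, second-order arithmetic interprets $\Dc$ as the quotient of the reals by $\equiv_c$. It also defines the value of a code from representatives of its entries, by quantifying over a real that lists representatives of the atoms in the field of $\prec$ in increasing order. For $\mathbf a=\mathbf 0$, both composite interpretations are therefore definably isomorphic to the identity.
\end{proof}

\begin{corollary}
In $\LL[G]$, a relation $P\subseteq\Dc^n$ is definable in $(\Dc,\le_c)$ without parameters if and only if $\{\bar r\mid([r_0]_c,\dots,[r_{n-1}]_c)\in P\}$ is definable in second-order arithmetic without parameters. It is definable with parameters if and only if this set is projective.
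\end{corollary}
\begin{proof}
Translate definitions using Theorem~\ref{thm:bi}, replacing real parameters by codes and degree parameters by representatives.
\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:outer}}]
Work in $W$, where $\mathcal D\coloneqq\Dc^{\LL[G]}$ is a downward closed subset of $\Dc$. Call $\mathbf d\in\mathcal D$ \emph{basic} if it is represented in $\cR$ by an infinite constructibly countable set. Then $\LL[\mathbf d]$ is an $\bS^\omega$-generic extension of $\LL$, so Theorem~\ref{thm:bi} holds in it.

\begin{claim}
If $\mathbf d$ is basic, $\mathbf b\in\Dc$ and $[\mathbf 0,\mathbf d]\cong[\mathbf 0,\mathbf b]$, then $\mathbf d\le_c\mathbf b$.
\end{claim}
\begin{proof}
Let $\bar u$ be a code in $[\mathbf 0,\mathbf d]$ for a real $r\in\mathbf d$, and let $\bar v$ be its image under an isomorphism. There is a recursive sequence of formulas $\theta_n$ saying that $n$ belongs to the value of a code. Thus
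\[
r=\{n\mid[\mathbf 0,\mathbf b]\vDash\theta_n(\bar v)\}.
\]
The poset $[\mathbf 0,\mathbf b]$ belongs to $\LL[\mathbf b]$, and satisfaction is absolute. Hence $r\in\LL[\mathbf b]$.
\end{proof}

Let $f$ be an isomorphism from $\mathcal D$ onto a downward closed subset of $\Dc$, and let $\mathbf d$ be basic. By the claim, $\mathbf d\le_c f(\mathbf d)$, so $\mathbf d\in\ran(f)$. Now $f^{-1}$ maps $[\mathbf 0,\mathbf d]$ onto $[\mathbf 0,f^{-1}(\mathbf d)]$, and the claim gives $\mathbf d\le_c f^{-1}(\mathbf d)$. Therefore $f(\mathbf d)=\mathbf d$.

The basic degrees are cofinal in $\mathcal D$, so $f$ maps into $\mathcal D$, and $\mathbf x$ and $f(\mathbf x)$ always lie below the same basic degrees. Every member of $\cR$ is the intersection of the infinite constructibly countable subsets of $\kappa$ that include it. Hence $f(\mathbf x)=\mathbf x$.
\end{proof}

\section{Proof of Theorem~\ref{thm:line}}\label{sec:last}

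In $\LL[G]$ the lattice $\mathcal P(\omega)\cap\LL$ is a sublattice of $\cR$, so $\mathbb R\cap\LL$ embeds into $\Dc$. We now show, working in $\mathsf{ZF}$, that the full real line never does. The following lemma is a form of the coding argument of Groszek and Slaman \cite{GS}; related versions appear in \cite[\S4.1]{LS}. We include a proof, which uses no choice.

\begin{lemma}\label{lem:GS}
Let $P\subseteq{}^\omega2$ be a nonempty perfect set, and let $(b_k)_{k\in\omega}$ be an injective sequence of reals whose range includes a dense subset of $P$. Every real $z$ is recursive in the join of this sequence and three elements of $P$.
\end{lemma}
\begin{proof}
At the beginning of each stage we have indices $k_0,k_1,k_2$ with $b_{k_i}\in P$, a marked number $u<3$, and a bound $m$. Start with any such data.

At stage $n$, let $v$ be the smaller element of $3\setminus\{u\}$ if $z(n)=0$, and the larger one otherwise. Take the least $k'$ such that $b_{k'}\in P\setminus\{b_{k_v}\}$ and the first position $l$ at which $b_{k'}$ differs from $b_{k_v}$ satisfies
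\[
l\ge m\quad\text{and}\quad b_k\res l\ne b_{k_u}\res l\ \text{ for all }k<k_u.
\]
Such a $k'$ exists, since these conditions hold for all large $l$ and $b_{k_v}$ is not isolated in $P$. Replace $k_v$, $u$ and $m$ by $k'$, $v$ and $l+1$, respectively. For each $i<3$ the successive reals $b_{k_i}$ converge to some $x_i\in P$, and $x_i\res m=b_{k_i}\res m$ at the beginning of every stage.

Suppose we know, for the beginning of stage $n$, the marked number $u$ and the two indices $k_i$ with $i\ne u$. Then $l$ is the first position at which one of these two $x_i$ differs from $b_{k_i}$, and only $x_v$ differs there. This determines $v$, and hence $z(n)$. Moreover, $k_u$ is the least $k$ with $b_k\res l=x_u\res l$. We now know the corresponding data for stage $n+1$, so we can compute $z$ recursively.
\end{proof}

\begin{proof}[Proof of Theorem~{\upshape\ref{thm:line}}]
Suppose that $f:\mathbb R\to\Dc$ is strictly increasing, and let $N=\LL[f(1)]$, a model of $\mathsf{ZFC}+\mathsf{CH}$. Since $f$ injects $[0,1]$ into the real degrees of $N$, the interval $[0,1]$ injects into $\omega_1^N$. Hence $\omega_1^N=\omega_1$ and the reals are well-orderable, which implies that $\omega_1$ is regular. Using an enumeration in $N$ of its reals in order type $\omega_1$, we see that every countable set of reals of $N$ is included in a set that is countable in $N$.

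In particular, there is a sequence of reals $(a_k)_{k\in\omega}\in N$ that lists a representative of $f(q)$ for every rational $q\in[0,1]$. For $\xi\in[0,1]$ put
\[
F(\xi)\coloneqq\{k\in\omega\mid[a_k]_c\le_c f(\xi)\}.
\]
Each $F(\xi)$ belongs to $N$, because $f(\xi)$ does and $\le_c$ is absolute. If $\xi<\eta$, a rational between them witnesses that $F(\xi)\subsetneq F(\eta)$. For each $k$, the set $\{\xi\mid k\in F(\xi)\}$ is a final segment of $[0,1]$. So $F$ is continuous outside a countable set. Choose a Cantor set in $[0,1]$ that avoids this countable set. Its image under $F$ is a nonempty perfect set $P\subseteq N$.

The set $P$ has a countable dense subset, which is included in the range of an injective sequence of reals $(b_k)_{k\in\omega}\in N$. By Lemma~\ref{lem:GS}, every real belongs to $N$. This contradicts $f(1)<_c f(2)$.

The assertion about $\mathcal P(\omega)$ follows, since Dedekind cuts embed $\mathbb R$ into $\mathcal P(\mathbb Q)$.
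\end{proof}

Our arguments concern degrees of reals, and they leave the following open.

\begin{question}
In $\LL[G]$, is the poset of constructibility degrees of arbitrary sets of ordinals rigid?
\end{question}

\begin{thebibliography}{Kan99}

\bibitem[AS86]{AS}
U. Abraham and R. A. Shore, \emph{The degrees of constructibility of Cohen reals}, Proc. London Math. Soc. (3) \textbf{53} (1986), 193--208.

\bibitem[Bau85]{Baum}
J. E. Baumgartner, \emph{Sacks forcing and the total failure of Martin's axiom}, Topology Appl. \textbf{19} (1985), 211--225.

\bibitem[GQ04]{GQ}
S. Geschke and S. Quickert, \emph{On Sacks forcing and the Sacks property}, in: Classical and New Paradigms of Computation and their Complexity Hierarchies, Kluwer, 2004, 95--139.

\bibitem[GS98]{GS}
M. J. Groszek and T. A. Slaman, \emph{A basis theorem for perfect sets}, Bull. Symbolic Logic \textbf{4} (1998), 204--209.

\bibitem[Hru01]{Hru}
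M. Hru\v s\'ak, \emph{Life in the Sacks model}, Acta Univ. Carolin. Math. Phys. \textbf{42} (2001), no.~2, 43--58.

\bibitem[Kan99]{Kan}
V. Kanovei, \emph{On non-wellfounded iterations of the perfect set forcing}, J. Symbolic Logic \textbf{64} (1999), 551--574.

\bibitem[Lub87]{Lub}
R. S. Lubarsky, \emph{Lattices of c-degrees}, Ann. Pure Appl. Logic \textbf{36} (1987), 115--118.

\bibitem[LS23]{LS}
P. Lutz and B. Siskind, \emph{Part 1 of Martin's Conjecture for order-preserving and measure-preserving functions}, 2023, arXiv:2305.19646.

\bibitem[Not25]{Not}
L. Notaro, \emph{Constructibility real degrees in the side-by-side Sacks model}, 2025, arXiv:2504.04902.

\bibitem[Sac71]{Sacks}
G. E. Sacks, \emph{Forcing with perfect closed sets}, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. XIII, Part I, Amer. Math. Soc., 1971, 331--355.

\bibitem[Sho08]{Shore}
R. A. Shore, \emph{Rigidity and biinterpretability in the hyperdegrees}, in: Computational Prospects of Infinity, Part II, World Scientific, 2008.

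\bibitem[SW86]{SW1}
T. A. Slaman and W. H. Woodin, \emph{Definability in the Turing degrees}, Illinois J. Math. \textbf{30} (1986), 320--334.

\bibitem[SW05]{SW2}
T. A. Slaman and W. H. Woodin, \emph{Definability in Degree Structures}, manuscript, 2005.

\end{thebibliography}
\end{document}
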